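\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[$K$-theory of the full $C^{*}$-algebra of $GL(n)$]{The $K$-theory of the full $C^{*}$-algebra of $GL(n)$ over the real and complex numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

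\begin{abstract}
We compute the $K$-theory of the full group $C^{*}$-algebras of $GL(n,\R)$ and $GL(n,\C)$ for every $n$. The groups are free abelian, with a basis indexed by the multisets of Speh representations that satisfy explicit multiplicity conditions. This determines the kernel of the map to the $K$-theory of the reduced algebra, and gives the corresponding results for $SL(n,\C)$. The classes are detected by products of correspondences built from complementary series.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A locally compact group $G$ has a full $C^{*}$-algebra, whose spectrum is the unitary dual, and a reduced one, whose spectrum is the tempered dual. The regular representation gives a map
\[\lambda_{*}:K_{*}(C^{*}(G))\rightarrow K_{*}(C^{*}_{r}(G)).\]
For reductive Lie groups the right hand side is described by the Connes--Kasparov isomorphism \cite{PP,Was,Laf}. For $SO(n,1)$ and $SU(n,1)$ this also determines the left hand side, since $\lambda_{*}$ is then bijective \cite{Kas,JK}. For a noncompact group with property (T) it is not: the Kazhdan projection \cite{AW} defines a nonzero class in the kernel. This applies to all simple groups of real rank at least two, and leaves the problem of computing $K_{*}(C^{*}(G))$ for them.

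The closest earlier work is that of Pierrot \cite{Pie1,Pie2}. He realized parabolic induction by Hilbert modules over full $C^{*}$-algebras, studied the structure of these algebras for complex semisimple groups, and computed their $K$-theory in some cases of small rank. We know of no computation for a family of simple groups of unbounded real rank.

In this paper we solve the problem for $GL(n,F)$, where $F=\R$ or $\C$ and $n$ is arbitrary. Let $\D$ be the set of irreducible representations of the groups $GL(d,F)$ that are square integrable modulo the centre and trivial on positive scalars. Thus
\[\D=\{\delta_{k}:k\in\Z\}\quad (F=\C),\qquad \D=\{\one,\sgn,D_{1},D_{2},\dots\}\quad (F=\R).\]
Here $\delta_{k}(z)=(z/|z|)^{k}$, the symbols $\one$ and $\sgn$ denote characters of $\R^{\times}$, and $D_{k}$ is the discrete series of $GL(2,\R)$ with infinitesimal character $(\frac{k}{2},-\frac{k}{2})$. Write $d(\delta)\in\{1,2\}$ for the size of the group carrying $\delta$. To $\delta\in\D$ and $a\geq 1$ is attached the Speh representation $u(\delta,a)$ of $GL(a\,d(\delta),F)$, which is $\delta\circ\det$ when $\delta$ is a character.

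A \emph{type} is a finite multiset $m$ of Speh representations. We write $m(\delta,a)$ for its multiplicities and put
\[\deg m=\sum a\,d(\delta)\,m(\delta,a),\qquad |m|=\sum m(\delta,a).\]
A type is \emph{reduced} if it satisfies (a) below, and \emph{critical} if it satisfies both conditions:
\begin{itemize}
\item[(a)] $m(\delta,1)\leq 1$ and $m(\delta,2)$ is even, for every $\delta\in\D$;
\item[(b)] if $F=\R$, then $m(\one,a)\leq 1$ and $m(D_{1},a)$ is even, for every $a\geq 3$.
\end{itemize}

\begin{thm}[\ref{main}]
The group $K_{j}(C^{*}(GL(n,F)))$ is free abelian, with a basis indexed by the critical types $m$ such that $\deg m=n$ and $|m|\equiv j \bmod 2$.
\end{thm}

Call $m$ \emph{tempered} if $m(\delta,a)=0$ whenever $a\geq 2$.

\begin{thm}[\ref{kernel}]
For $GL(n,F)$ the map $\lambda_{*}$ is split surjective. Its kernel is free abelian, with a basis indexed by the critical types of degree $n$ that are not tempered.
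\end{thm}

For example, the kernel for $SL(n,\C)$ has infinite rank in odd degree once $n\geq 4$, and in both degrees once $n\geq 5$. So it is far from being generated by the projections attached to isolated representations.

The proof starts from the classification of the unitary dual by Vogan \cite{Vog2} and Tadi\'{c} \cite{Tad}, which we read as a decomposition into cells $\R^{|m|}$, one for each type. The dual is not Hausdorff, and the difficulty lies in the boundary maps between these cells. We control them by constructing correspondences from $C^{*}(GL(n,F))$ to Euclidean spaces. The basic ones run along a complementary series and then carry the constituents at its endpoint off to infinity. Their Kasparov products with the parabolic induction module, followed by the Dirac class of Euclidean space, give enough functionals on $K$-theory to determine all the boundary maps that matter, over the integers.

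Sections 1 and 2 contain what we need on families of representations and on $GL(n)$. In section 3 we filter the $C^{*}$-algebra and compute the $K$-theory of the subquotients. The first step there, the filtration by lowest $K$-types, is familiar from \cite{Pie2} and from Higson's work on the reduced algebra \cite{Hig}. The functionals are constructed in section 4 and the theorems are deduced in section 5. A lifting result for paths of representations is proved in the appendix.

\section{Families of representations}

We write $G_{n}=GL(n,F)$ and $A_{n}=C^{*}(G_{n})$, and let $K$ be $O(n)$ or $U(n)$. Let $\He\subset A_{n}$ be the dense $*$-subalgebra of left and right $K$-finite functions in $C_{c}^{\infty}(G_{n})$. Irreducible unitary representations of $G_{n}$ are admissible, so $\He$ acts in them by operators of finite rank and $A_{n}$ is liminal. The character $\nu$ is $|\det|$ for $F=\R$ and $|\det|^{2}$ for $F=\C$. Normalized parabolic induction from $G_{n}\times G_{n'}$ to $G_{n+n'}$ is denoted by $\pi\times\pi'$.

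\subsection{Subquotients and Euclidean spaces}
A locally closed subset $Y$ of the dual $\widehat{G}_{n}$ is the spectrum of a subquotient $A_{n}(Y)$, see \cite{Dix}. For a locally compact Hausdorff space $T$ we put $K^{*}(T)=K_{*}(C_{0}(T))$. An orientation identifies $K^{*}(\R^{d})$ with $\Z$, placed in degree $d$. A proper map $\R^{d}\to\R^{d}$ acts on this group by its degree, and an open embedding acts by $\pm1$, according to orientation.

\begin{lemma}\label{collar}
Let $M$ be an oriented manifold with boundary, whose interior is homeomorphic to $\R^{d}$ and whose boundary consists of $r$ copies of $\R^{d-1}$. Give $\partial M$ the boundary orientation. Then the connecting map $\Z^{r}=K^{d-1}(\partial M)\to K^{d}(M\setminus\partial M)=\Z$ is the sum of the coordinates, up to an overall sign.
\end{lemma}
\begin{proof}
The connecting map of a collar $\partial M\times[0,1)$ is the suspension isomorphism. Compose it with the open embedding of $\partial M\times(0,1)$ in the interior.
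\end{proof}

\subsection{Products of families}
\begin{definition}
A \emph{family} of representations of $G_{n}$ over $T$ is a $*$-homomorphism $\phi:A_{n}\to C_{0}(T)\otimes\K$, where $\K$ denotes the compact operators. Its \emph{fibre} $\phi_{t}$ is the unitary representation of $G_{n}$ on the essential subspace of the evaluation of $\phi$ at $t$. It may be zero.
\end{definition}

If an ideal $J\subset A_{n}$ acts as zero in all fibres outside an open set $U\subset T$, then $\phi(J)\subset C_{0}(U)\otimes\K$, and we obtain a map $K_{*}(J)\to K^{*}(U)$. The following construction is the one used in \cite{Pie1,Cla}.

\begin{proposition}\label{product}
Let $\phi$ and $\psi$ be families for $G_{n}$ and $G_{n'}$, over $T$ and $T'$. There is a family $\phi\times\psi$ for $G_{n+n'}$ over $T\times T'$ with fibres $\phi_{t}\times\psi_{t'}$.
\end{proposition}
\begin{proof}
Let $P\subset G=G_{n+n'}$ be the block triangular subgroup. Induction from $P$ is implemented by a Hilbert $C^{*}(P)$-module whose algebra of compact operators is $C_{0}(G/P)\rtimes G$ \cite{Rie}. As $G/P$ is compact, $C^{*}(G)$ acts by compact operators. Kasparov's stabilization theorem and the quotient map $P\to G_{n}\times G_{n'}$ turn this action into a $*$-homomorphism $A_{n+n'}\to A_{n}\otimes A_{n'}\otimes\K$. Compose it with $\phi\otimes\psi\otimes\mathrm{id}$.
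\end{proof}

\subsection{Paths}
Over an interval, a family can be specified by its characters alone.

\begin{definition}\label{pathdef}
Let $I\subset\R$ be a closed interval, possibly unbounded or reduced to a point. A \emph{path} $\gamma$ on $I$ assigns to each $t\in I$ a unitary representation $\gamma(t)$ of $G_{n}$ of finite length, possibly zero, such that
\begin{itemize}
\item $\gamma(t)$ is trivial on positive scalars;
\item the multiplicity of each $K$-type in $\gamma(t)$ is bounded on $I$;
\item $t\mapsto\tr\gamma(t)(f)$ belongs to $C_{0}(I)$ for every $f\in\He$.
\end{itemize}
\end{definition}

\begin{proposition}\label{lift}
For every path $\gamma$ on $I$ there is a family over $\R\times I$ whose fibre at $(s,t)$ is equivalent to $\nu^{is}\gamma(t)$.
\end{proposition}

The proof is given in the appendix.

\section{Representations of $GL(n)$}

We state the two classification theorems in the form in which they will be used, and then examine the endpoints of the complementary series.

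\subsection{Lowest $K$-types}
Put $k(\delta_{k})=k(D_{k})=k$, and $k(\one)=k(\sgn)=0$. Let $N=\{\eta_{1},\dots,\eta_{r}\}$ be a multiset in $\D$ with $\sum d(\eta_{i})=n$ and multiplicities $N(\delta)$. Define
\[\|N\|=\sum_{i}k(\eta_{i})^{2},\qquad Z_{N}=\prod_{\delta}\Sym^{N(\delta)}\C .\]
For $z\in Z_{N}$ let $I(N,z)=\nu^{z_{1}}\eta_{1}\times\dots\times\nu^{z_{r}}\eta_{r}$. Its character does not depend on the order of the factors and is continuous in $z$. Its $K$-types do not depend on $z$.

\begin{theorem}[Langlands, Vogan; {\cite[Chapter 6]{Vog1}, \cite{Vog2}}]\label{LV}
The representation $I(N,z)$ has a unique lowest $K$-type $\mu(N)$, and this has multiplicity one. Let $L(N,z)$ be the composition factor that contains it.
\begin{enumerate}
\item The map $(N,z)\mapsto L(N,z)$ is a bijection onto the infinitesimal equivalence classes of irreducible admissible representations of $G_{n}$.
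\item If $\mu(N')$ occurs in $I(N,z)$ and $N'\neq N$, then $\|N'\|>\|N\|$.
\end{enumerate}
\end{theorem}

Up to a constant factor, $\|N\|$ is the square of Vogan's lambda-norm of $\mu(N)$.

\subsection{The unitary dual}
The \emph{string} of length $a$ and centre $z$ is the set $\{z-\frac{a-1}{2},z-\frac{a-3}{2},\dots,z+\frac{a-1}{2}\}$. The Speh representation $u(\delta,a)$ is $L(N,z)$, where $N$ consists of $a$ copies of $\delta$ and $z$ is the string of length $a$ and centre $0$. We write $[u]$ or $[\delta,a]$ for the type consisting of $u=u(\delta,a)$ alone, and put $[\delta,0]=0$.

Let $P_{r}\subset\Sym^{r}\C$ be the space of multisets that lie in the strip $|\mathrm{Re}\,z|<\frac12$ and are invariant under $z\mapsto-\bar z$. Define $\overline{P}_{r}$ in the same way with the closed strip. The \emph{cell} of a type $m$ is
\[X_{m}=\prod_{u}P_{m(u)}.\]

\begin{lemma}\label{degree}
The space $P_{r}$ is homeomorphic to $\R^{r}$, so that $X_{m}\cong\R^{|m|}$. Union of multisets is a proper map. It has degree $\pm1$ as a map $P_{1}\times P_{j}\to P_{j+1}$ with $j$ even, and degree $\pm r!$ as a map $P_{2}^{r}\times P_{\epsilon}\to P_{2r+\epsilon}$ with $\epsilon\in\{0,1\}$.
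\end{lemma}
\begin{proof}
Identify the open strip with $\C$ by a homeomorphism commuting with $z\mapsto-\bar z$. Then $\{z_{j}\}\mapsto\prod(X-iz_{j})$ identifies $P_{r}$ with the space of real monic polynomials of degree $r$. Union becomes multiplication, which is proper, and is a local diffeomorphism at pairwise coprime factors. Take a polynomial with simple roots, at most one of them real. It has one preimage under the first map and $r!$ under the second. The latter are related by permutations of the factors $P_{2}$, and these preserve orientation.
\end{proof}

For $x=(x_{u})\in X_{m}$, let $\pi_{x}$ be the product of the representations $\nu^{z}u$, over all $u$ and all $z\in x_{u}$. Put $N_{m}(\delta)=\sum_{a}a\,m(\delta,a)$. Let $z(x)\in Z_{N_{m}}$ be the point whose $\delta$-component is the union, over all $a$, of the strings of length $a$ with centres in $x_{u(\delta,a)}$.

\begin{theorem}[Vogan \cite{Vog2}, Tadi\'{c} \cite{Tad}; see also \cite{BR}]\label{VT}
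Each $\pi_{x}$ is irreducible and unitarizable, and equals $L(N_{m},z(x))$. The map $x\mapsto\pi_{x}$ is a bijection from $\coprod_{\deg m=n}X_{m}$ onto $\widehat{G}_{n}$.
\end{theorem}

Thus every irreducible unitary representation has a type. A product of two such representations is irreducible, and its type is the sum of their types. Let $\Sigma_{N}\subset Z_{N}$ be the set of $z$ for which $L(N,z)$ is unitarizable.

\begin{lemma}\label{decay}
For $f\in\He$, the function $z\mapsto\tr L(N,z)(f)$ on $\Sigma_{N}$ tends to zero as $z\to\infty$ in $Z_{N}$.
\end{lemma}
\begin{proof}
The Casimir element $\Delta$ acts in $L(N,z)$ by a scalar $\kappa(z)=\kappa_{0}+\sum\kappa_{i}z_{i}^{2}$, with $\kappa_{i}>0$ for $i\geq1$. The real parts of the $z_{i}$ are bounded on $\Sigma_{N}$, so $|\kappa(z)|\to\infty$. On the other hand $\kappa(z)\tr L(N,z)(f)=\tr L(N,z)(\Delta f)$ is bounded, since these operators have bounded rank and norm at most $\|\Delta f\|_{L^{1}}$.
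\end{proof}

\subsection{Ends of complementary series}
\begin{definition}
The \emph{weight} $w=(w_{1},w_{2},w_{3})\in\Z^{3}$ is the additive function of types given by
\[w[\delta,a]=\Big(a\,k(\delta)^{2},\ a\,\varepsilon(\delta),\ \tbinom{a}{3}\Big),\]
where $\varepsilon(\delta)=1$ if $F=\R$ and $\delta=\one$, and $\varepsilon(\delta)=0$ otherwise. Weights are ordered lexicographically. The weight of an irreducible unitary representation is that of its type.
\end{definition}

This order is invariant under translation. We have $w_{1}(m)=\|N_{m}\|$, and
\begin{equation}\label{convex}
w[\delta,a+1]+w[\delta,a-1]-2w[\delta,a]=(0,0,a-1).
\end{equation}

The complementary series of $u$ consists of the representations $\nu^{t}u\times\nu^{-t}u$ with $0\leq t<\frac12$. By a theorem of Mili\v{c}i\'{c} \cite{Mil}, all composition factors at the endpoint $t=\frac12$ are unitarizable. Let $E(u)$ be their direct sum, with multiplicities.

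\begin{proposition}\label{ends}
Let $u=u(\delta,a)$.
\begin{enumerate}
\item One summand of $E(u)$ has type $[\delta,a+1]+[\delta,a-1]$. All others have $w_{1}>2w_{1}[u]$.
\item The Speh representations in $E(u)$ are $u(\delta,2)$, when $a=1$, and $u(D_{1},a)$, when $F=\R$ and $\delta\in\{\one,\sgn\}$. Each occurs once, and there are no others.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $N$ consist of $2a$ copies of $\delta$, and let $z$ be the union of the strings of length $a$ with centres $\pm\frac12$. This is also the union of the strings of lengths $a+1$ and $a-1$ with centre $0$. The summands of $E(u)$ are among the composition factors of $I(N,z)$, counted with multiplicity. Since $E(u)$ has the same $K$-types as $u\times u$, it contains $\mu(N)$, and hence contains $L(N,z)$ once. Theorem \ref{LV}(2) applies to the other summands.

(2) The first summand is a Speh representation exactly when $a=1$. Suppose that $u(\delta',a')$ is one of the others. If $F=\C$, then $a'=2a$, and comparing central characters gives $\delta'=\delta$. This contradicts the inequality in (1). If $F=\R$, that inequality forces $\delta'=D_{l}$ for some $l$. Comparing the largest entries of the infinitesimal characters gives
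\[l+a'-1=k(\delta)+a.\]
If $\delta=D_{k}$, then $a'=2a$ and $l=k+1-a\leq k$, again contradicting (1). If $\delta$ is a character, then $a'=a$ and $l=1$.

Conversely, Sahi and Stein \cite{SS} showed that $u(D_{1},a)$ does occur for $\delta=\one$; see also \cite{BR}. It occurs only once, since the restriction of $E(u)$ to $O(2a)$ is $L^{2}$ of a Grassmannian, which is multiplicity free. Twisting by $\sgn\circ\det$ fixes $u(D_{1},a)$ and gives the case $\delta=\sgn$.
\end{proof}

\section{A filtration by ideals}

From now on $n$ is fixed and $A=A_{n}$. We identify the topology on the part of the dual with a given lowest $K$-type. We then group its cells into blocks, each of which contributes at most one copy of $\Z$.

\subsection{Closures of cells}
The formula for $z(x)$ defines a proper continuous map $\prod_{u}\overline{P}_{m(u)}\to Z_{N_{m}}$. The points of $x_{u}$ on the boundary of the strip come in pairs $is\pm\frac12$. Two strings of length $a$ with these centres have the same union as the strings of lengths $a\pm1$ with centre $is$. Hence, if $x_{u(\delta,a)}$ contains $j(\delta,a)$ boundary pairs, then $z(x)$ lies in $\Sigma_{N_{m}}$ and has type
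\begin{equation}\label{limit}
m+\sum_{\delta,a}j(\delta,a)\big([\delta,a+1]+[\delta,a-1]-2[\delta,a]\big).
\end{equation}
In particular $\Sigma_{N}$ is closed in $Z_{N}$.

Let $\widehat{G}_{N}=\{L(N,z):z\in\Sigma_{N}\}$. Let $p_{N}$ be a minimal projection in the summand of $C^{*}(K)$ belonging to $\mu(N)$, regarded as a multiplier of $A$.

\begin{proposition}\label{corner}
For each integer $c$ the set $\{w_{1}\leq c\}$ is open in $\widehat{G}_{n}$, and $\{w_{1}=c\}$ is the topological disjoint union of the finitely many $\widehat{G}_{N}$ with $\|N\|=c$. The bijection $\Sigma_{N}\to\widehat{G}_{N}$ is a homeomorphism. For every locally closed $Y\subset\widehat{G}_{N}$, the algebra $p_{N}A(Y)p_{N}$ is a full corner of $A(Y)$, isomorphic to $C_{0}(Y)$.
\end{proposition}
\begin{proof}
By theorem \ref{LV}, $w_{1}(\pi)\leq c$ if and only if $\pi(p_{N})\neq0$ for some $N$ with $\|N\|\leq c$. If $w_{1}(\pi)=\|N\|=c$, then $\pi\in\widehat{G}_{N}$ if and only if $\pi(p_{N})\neq0$. These conditions are open, which proves the first assertion.

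The projection $p_{N}$ has rank one in each $\pi\in\widehat{G}_{N}$. So the corner is full and commutative, $\widehat{G}_{N}$ is locally compact Hausdorff, and the corner is $C_{0}(Y)$.

The elements $p_{N}fp_{N}$ with $f\in\He$ are dense in $C_{0}(\widehat{G}_{N})$. They pull back to the functions
\[z\mapsto\tr L(N,z)(p_{N}fp_{N})=\tr I(N,z)(p_{N}fp_{N})\]
on $\Sigma_{N}$. These are continuous, and vanish at infinity by lemma \ref{decay}. So $\Sigma_{N}\to\widehat{G}_{N}$ extends to a continuous bijection of one point compactifications, and is a homeomorphism.
\end{proof}

\subsection{Blocks}
\begin{definition}
Two types belong to the same \emph{block} if they have the same numbers $r(\delta)=m(\delta,1)+2m(\delta,2)$, and the same multiplicities $m(\delta,a)$ for $a\geq3$. For a block $b$, let $Y_{b}\subset\widehat{G}_{n}$ be the union of the cells $X_{m}$ with $m\in b$.
\end{definition}

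Both $N_{m}$ and $w(m)$ are constant on a block. Only finitely many blocks of degree $n$ have $w_{1}$ below a given bound, so we can enumerate them as $b_{1},b_{2},\dots$ with weakly increasing weights. Write $i(m)$ for the index of the block containing $m$.

\begin{lemma}\label{ideals}
The set $Y_{b_{1}}\cup\dots\cup Y_{b_{i}}$ is open in $\widehat{G}_{n}$.
\end{lemma}
\begin{proof}
Let $c=w_{1}(b_{i})$. The set lies between $\{w_{1}<c\}$ and the open set $\{w_{1}\leq c\}$. By \eqref{limit} and \eqref{convex}, a point in the closure of $Y_{b}$ in $\widehat{G}_{N}$ either lies in $Y_{b}$ or has strictly larger weight. So the complement of our set in $\{w_{1}\leq c\}$ is closed in $\{w_{1}=c\}$, and hence in $\{w_{1}\leq c\}$.
\end{proof}

We obtain ideals $0=J_{0}\subset J_{1}\subset\cdots$ with dense union in $A$, such that $J_{i}/J_{i-1}$ is Morita equivalent to $C_{0}(Y_{b_{i}})$. A block contains at most one reduced type. It contains one exactly when all the numbers $\lfloor r(\delta)/2\rfloor$ are even.

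\begin{proposition}\label{block}
If $b$ contains a reduced type $m$, then $X_{m}$ is closed in $Y_{b}$, and restriction is an isomorphism $K^{*}(Y_{b})\to K^{*}(X_{m})\cong\Z$. Otherwise $K^{*}(Y_{b})=0$.
\end{proposition}
\begin{proof}
Fix $r$. For $0\leq j\leq r/2$, let $C_{j}\subset\Sym^{r}\C$ consist of the unions of strings of lengths $1$ and $2$ whose centres form points of $P_{r-2j}$ and $P_{j}$ respectively. Put $W_{r}=\bigcup_{j}C_{j}$. By \eqref{limit} the sets $\bigcup_{l\geq j}C_{l}$ are closed in $W_{r}$. We have homeomorphisms
\[C_{j}\cong P_{r-2j}\times P_{j},\qquad Y_{b}\cong\prod_{\delta}W_{r(\delta)}\times\prod_{\delta,\,a\geq3}P_{m(\delta,a)}\quad(m\in b).\]
Indeed, in each case the union map is proper on the product of the closures of the factors. By \eqref{limit} and \eqref{convex} the preimage of the left hand side is the product displayed, and on it the map is bijective.

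We claim that $K^{*}(C_{j}\cup C_{j+1})=0$ when $j$ is even and $j+1\leq r/2$. Put $s=r-2j$, and let $M\subset\overline{P}_{s}$ be the set of multisets with at most one boundary pair. Such a pair is separated from the remaining points. So $M$ is a manifold with interior $P_{s}$ and boundary $P_{s-2}\times P_{1}$. The union map
\[M\times P_{j}\to C_{j}\cup C_{j+1}\]
is proper, again by \eqref{limit}, and maps the interior homeomorphically onto $C_{j}$. On the boundary it is the map $P_{s-2}\times P_{1}\times P_{j}\to P_{s-2}\times P_{j+1}$, which has degree $\pm1$ by lemma \ref{degree}. By lemma \ref{collar} and naturality, the connecting map $K^{*}(C_{j+1})\to K^{*+1}(C_{j})$ is an isomorphism. This proves the claim.

Removing the pairs $C_{0}\cup C_{1}$, $C_{2}\cup C_{3},\dots$ in turn, we find that $K^{*}(W_{r})=0$ if $\lfloor r/2\rfloor$ is odd, and $K^{*}(W_{r}\setminus C_{\lfloor r/2\rfloor})=0$ if it is even. The proposition now follows from the K\"{u}nneth theorem.
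\end{proof}

For reduced $m$ we orient $X_{m}$, and denote by $g_{m}$ the resulting generator of $K_{*}(J_{i(m)}/J_{i(m)-1})$. It has degree $|m|$. We let
\[q_{m}:K_{*}(J_{i(m)})\to K^{*}(X_{m})=\Z\]
be the map induced by passing to the quotient.

\section{Cycles}

We now construct functionals that extend a nonzero multiple of $q_{m}$ to larger ideals. They come from products of families over lines, planes and half-planes.

\subsection{Prolonging a complementary series}
For a Speh representation $u$ put
\begin{equation}\label{stein}
\beta_{u}(t)=\begin{cases}\nu^{it}u\times\nu^{-it}u & t\leq0,\\ \nu^{t}u\times\nu^{-t}u & 0\leq t<\frac12,\\ E(u) & t=\frac12.\end{cases}
\end{equation}
The $K$-types are constant and the characters are continuous in $t$. By lemma \ref{decay}, this is a path on $(-\infty,\frac12]$.

\begin{lemma}\label{escape}
Let $\pi$ be an irreducible unitary representation that is trivial on positive scalars and is not a Speh representation. There is a path on $[0,\infty)$ that starts at $\pi$ and stays in the cell of $\pi$.
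\end{lemma}
\begin{proof}
By theorem \ref{VT} there are two possibilities. Either $\pi=\beta_{u}(t_{0})$ with $0<t_{0}<\frac12$, and we take $t\mapsto\beta_{u}(t_{0}-t)$. Or $\pi=\pi_{1}\times\pi_{2}$, with $\pi_{j}\in\widehat{G}_{n_{j}}$ and $n_{j}>0$. Then $t\mapsto\nu^{it/n_{1}}\pi_{1}\times\nu^{-it/n_{2}}\pi_{2}$ is a path, by lemma \ref{decay}.
\end{proof}

Extend $\beta_{u}$ to $(-\infty,1]$ as follows. Keep the Speh summands of $E(u)$ fixed, and move each of the other summands along a path from lemma \ref{escape}, with $[0,\infty)$ reparametrized as $[\frac12,1)$. Let $\beta_{u}(1)$ be the sum of the Speh summands. The result is a path, and proposition \ref{ends}(2) describes its endpoint.

For $u=u(\delta,a)$ with $a\geq2$ we define a path $\gamma_{u}$, equal to $\beta_{u}$ on $(-\infty,1]$, according to four cases.
\begin{enumerate}
\item If $F=\C$ or $\delta=D_{k}$, then $\beta_{u}(1)=0$. Put $\gamma_{u}(t)=0$ for $t\geq1$.
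\item If $F=\R$, $\delta\in\{\one,\sgn\}$ and $a=2$, then $\beta_{u}$ and $\beta_{u(D_{1},1)}$ both end at $u(D_{1},2)$. Put $\gamma_{u}(t)=\beta_{u(D_{1},1)}(2-t)$ for $t\geq1$.
\item If $F=\R$, $\delta=\sgn$ and $a\geq3$, then $\beta_{u}$ and $\beta_{u(\one,a)}$ both end at $u(D_{1},a)$. Put $\gamma_{u}(t)=\beta_{u(\one,a)}(2-t)$ for $t\geq1$.
\item If $F=\R$, $\delta=\one$ and $a\geq3$, then $\gamma_{u}$ is defined on $(-\infty,1]$ only. It ends at $u(D_{1},a)$.
\end{enumerate}

\begin{lemma}\label{heavier}
For $t<\frac12$ the representation $\gamma_{u}(t)$ is irreducible of type $2[u]$. For $t\geq\frac12$ all its irreducible summands have weight strictly larger than $2w[u]$.
\end{lemma}
\begin{proof}
For $t\leq1$ this follows from proposition \ref{ends}(1) and \eqref{convex}, since $a\geq2$. The same two facts show that for every $v$, all summands along $\beta_{v}$ have weight at least $2w[v]$. In case (2) we have $w_{1}[D_{1},1]>0=w_{1}[u]$. In case (3) the weights of $[\one,a]$ and $[\sgn,a]$ have the same first entry, and the second entry of the former is larger.
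\end{proof}

Let $y_{u}$ be the family that proposition \ref{lift} attaches to $\gamma_{u}$. Its base is the half-plane $\R\times(-\infty,1]$ in case (4), and $\R^{2}$ otherwise. By \eqref{stein}, the fibres over $\R\times(-\infty,\frac12)$ run through the cell $X_{2[u]}=P_{2}$, and this parametrization is a homeomorphism. For any Speh representation $u$, let $e_{u}$ be the family over $\R=P_{1}$ with fibres $\nu^{is}u$.

\subsection{Product cycles}
For a reduced type $m$ we use proposition \ref{product} to form
\[\Phi_{m}=\prod_{u}y_{u}^{\lfloor m(u)/2\rfloor}\times e_{u}^{\epsilon(u)},\qquad \epsilon(u)=m(u)-2\lfloor m(u)/2\rfloor,\]
with the factors in any fixed order. Since $m(\delta,1)\leq1$, only the $y_{u}$ with $a\geq2$ are needed. The base $T_{m}$ is a product of lines, planes and half-planes, of dimension $|m|$. Let $\Omega_{m}\subset T_{m}$ be the open cell on which $t<\frac12$ in each factor $y_{u}$.

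The fibre at $\tau\in\Omega_{m}$ is $\pi_{h_{m}(\tau)}$, where $h_{m}:\Omega_{m}\to X_{m}$ is the union map. By lemma \ref{degree} this map is proper, of degree $\pm c(m)$, where
\[c(m)=\prod_{u}\lfloor m(u)/2\rfloor!\,.\]
Outside $\Omega_{m}$, all summands of the fibres have weight strictly larger than $w(m)$. This follows from lemma \ref{heavier}, because types add under products.

\begin{definition}
Let $J$ be one of the ideals $J_{i}$, or $A$ itself, and suppose that $J$ acts as zero in the fibres of $\Phi_{m}$ over $\partial T_{m}$. We denote by
\[\xi_{m}:K_{*}(J)\to K^{*}(T_{m}\setminus\partial T_{m})=\Z\]
the map induced by $\Phi_{m}$.
\end{definition}

These maps are compatible with the inclusions of the ideals. If $m$ is critical, then $T_{m}=\R^{|m|}$ and $\xi_{m}$ is defined on all of $K_{*}(A)$.

\begin{lemma}\label{pull}
Let $m$ be reduced, $\Omega$ an oriented copy of $\R^{|m|}$, and $h:\Omega\to X_{m}$ a proper map. Let $\phi:J_{i(m)}\to C_{0}(\Omega)\otimes\K$ be a $*$-homomorphism with fibres $\pi_{h(\tau)}$. Then $\phi_{*}=\deg(h)\,q_{m}$.
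\end{lemma}
\begin{proof}
The map $\phi$ factors through the quotient $A(X_{m})$. On the full corner $C_{0}(X_{m})$ of proposition \ref{corner} it has the form $\phi(f)(\tau)=f(h(\tau))\,p(\tau)$, where $p$ is a continuous field of rank one projections. The corresponding line bundle is trivial, as $\Omega$ is contractible. So the induced map is $h^{*}$.
\end{proof}

\begin{proposition}\label{diagonal}
For reduced $m$, the map $\xi_{m}$ is defined on $K_{*}(J_{i(m)})$, and there it equals $\pm c(m)\,q_{m}$. In particular it vanishes on $K_{*}(J_{i})$ for $i<i(m)$.
\end{proposition}
\begin{proof}
The spectrum of $J_{i(m)}$ consists of representations of weight at most $w(m)$. So $\Phi_{m}$ maps $J_{i(m)}$ into $C_{0}(\Omega_{m})\otimes\K$. Apply lemma \ref{pull}, followed by the open embedding of $\Omega_{m}$ in the interior of $T_{m}$.
\end{proof}

\subsection{Boundaries}
This subsection is needed only for $F=\R$. Let $m$ be reduced but not critical, and let $a_{0}$ be the least $a\geq3$ such that $m(\one,a)\geq2$ or $m(D_{1},a)$ is odd. Call $m$ \emph{upper} if $m(D_{1},a_{0})$ is even, and \emph{lower} if it is odd. The assignment
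\[m\mapsto m^{+}=m-2[\one,a_{0}]+[D_{1},a_{0}]\]
preserves $a_{0}$ and is a bijection from the upper types of degree $n$ to the lower ones. We have $|m^{+}|=|m|-1$ and $w_{1}(m^{+})=w_{1}(m)+a_{0}$, so $i(m)<i(m^{+})$. This matching will play the role that it has in Forman's discrete Morse theory \cite{For}.

\begin{proposition}\label{boundary}
Let $m$ be upper and $i=i(m^{+})$. Then $\xi_{m}$ is defined on $K_{*}(J_{i-1})$, and
\[\xi_{m}(\partial g_{m^{+}})=\pm c(m),\]
where $\partial:K_{*}(J_{i}/J_{i-1})\to K_{*+1}(J_{i-1})$ is the connecting map.
\end{proposition}
\begin{proof}
The half-planes in $T_{m}$ come from factors $y_{u(\one,a)}$ with $a\geq a_{0}$. On the edge $t=1$ such a factor has the fibres of $e_{u(D_{1},a)}$. By lemma \ref{heavier}, every summand of a fibre over the corresponding face of $T_{m}$ has weight at least
\[w\big(m-2[\one,a]+[D_{1},a]\big).\]
The inequality is strict unless $t<\frac12$ in all the other factors $y_{u}$. The first entry of this weight is $w_{1}(m)+a$.

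Let $V\subset\partial T_{m}$ be the relatively open set on which one factor $y_{u(\one,a_{0})}$ has $t=1$ and all other factors $y_{u}$ have $t<\frac12$. Over $V$ the fibres are irreducible of type $m^{+}$. Over $\partial T_{m}\setminus V$ all summands have weight strictly larger than $w(m^{+})$. Hence $J_{i-1}$ acts as zero over $\partial T_{m}$, which proves the first assertion, and $J_{i}$ acts as zero over $\partial T_{m}\setminus V$.

Write $T^{\circ}$ for the interior of $T_{m}$. It follows that $\Phi_{m}$ maps the extension $0\to J_{i-1}\to J_{i}\to J_{i}/J_{i-1}\to0$ to the stabilization of
\[0\to C_{0}(T^{\circ})\to C_{0}(T^{\circ}\cup V)\to C_{0}(V)\to0.\]
The set $V$ has $r=\lfloor m(\one,a_{0})/2\rfloor$ components. Since $m(D_{1},a_{0})$ is even, each is a copy of $\Omega_{m^{+}}$, mapped to $X_{m^{+}}$ by $h_{m^{+}}$, and $c(m)=r\,c(m^{+})$. Permuting the $r$ half-planes preserves the orientation of $T_{m}$, permutes the components transitively, and commutes with the map to $X_{m^{+}}$. So, with the boundary orientation, all components map with the same degree $\pm c(m^{+})$. Lemmas \ref{pull} and \ref{collar} now give $\xi_{m}(\partial g_{m^{+}})=\pm r\,c(m^{+})=\pm c(m)$.
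\end{proof}

\section{$K$-theory}

The functionals $\xi_{m}$ are triangular with respect to the filtration. This allows us to compute $K_{*}(J_{i})$ one step at a time.

\subsection{The full algebra}
\begin{theorem}\label{main}
The group $K_{*}(C^{*}(GL(n,F)))$ is free abelian. It has a basis $(x_{m})$ indexed by the critical types of degree $n$, with $x_{m}$ in degree $|m|\bmod2$. For critical $m$ and $m'$ we have $\xi_{m}(x_{m})=\pm c(m)$, and $\xi_{m'}(x_{m})=0$ if $i(m')>i(m)$.
\end{theorem}
\begin{proof}
Let $B_{i}$ be the set of types $m$ with $i(m)\leq i$ that are either critical, or upper with $i(m^{+})>i$. For $m\in B_{i}$ the map $\xi_{m}$ is defined on $K_{*}(J_{i})$. We construct homogeneous elements $x_{m}\in K_{*}(J_{i(m)})$ with $q_{m}(x_{m})=1$, for $m$ critical or upper, such that for each $i$ the images of the $x_{m}$ with $m\in B_{i}$ form a basis of $K_{*}(J_{i})$.

Suppose that this has been done for $i-1$. Proposition \ref{diagonal} gives the following.
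\begin{itemize}
\item[$(*)$] Let $v=\sum\alpha_{l}x_{l}$ be a nonzero element of $K_{*}(J_{i-1})$, and let $l\in B_{i-1}$ be the type with $\alpha_{l}\neq0$ and $i(l)$ maximal. Then $\xi_{l}(v)=\pm c(l)\alpha_{l}\neq0$.
\end{itemize}
If $b_{i}$ contains no reduced type, then $K_{*}(J_{i})=K_{*}(J_{i-1})$ by proposition \ref{block}, and $B_{i}=B_{i-1}$. Otherwise let $m$ be its reduced type, and put $v=\partial g_{m}$. The image of $v$ in $K_{*}(J_{i})$ is zero, so
\begin{equation}\label{vanish}
\xi_{l}(v)=0\quad\text{for all } l\in B_{i-1}\cap B_{i}.
\end{equation}

Suppose that $m$ is critical or upper. Then $B_{i}=B_{i-1}\cup\{m\}$, and $v=0$ by \eqref{vanish} and $(*)$. The six term sequence becomes
\[0\to K_{*}(J_{i-1})\to K_{*}(J_{i})\to\Z g_{m}\to0,\]
and we take for $x_{m}$ a homogeneous lift of $g_{m}$.

Suppose that $m=l^{+}$ is lower. Then $l\in B_{i-1}$ and $B_{i}=B_{i-1}\setminus\{l\}$. By proposition \ref{boundary} we have $\xi_{l}(v)=\pm c(l)$, so $v\neq0$. By \eqref{vanish} and $(*)$, the last type occurring in $v$ is $l$, and its coefficient is $\pm1$:
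\begin{equation}\label{relation}
v=\pm x_{l}+\sum_{i(l')<i(l)}\alpha_{l'}x_{l'}.
\end{equation}
So $\partial$ is injective, and $K_{*}(J_{i})=K_{*}(J_{i-1})/\Z v$ is free on the remaining basis elements. This completes the induction.

By continuity of $K$-theory, the images of the $x_{m}$ with $m$ critical or upper generate $K_{*}(A)$. By \eqref{relation} and induction on $i(l)$, each upper $x_{l}$ becomes an integral combination of critical ones. The stated values of the $\xi_{m}$ follow from proposition \ref{diagonal}, and they show that the critical $x_{m}$ are linearly independent in $K_{*}(A)$.
\end{proof}

\begin{corollary}
The algebra $C^{*}(GL(n,F))$ is $KK$-equivalent to $\bigoplus_{m}C_{0}(\R^{|m|})$, where $m$ runs over the critical types of degree $n$. Its $K$-homology is the corresponding product of copies of $\Z$.
\end{corollary}
\begin{proof}
Both algebras are separable and of type I, and they have isomorphic graded $K$-theory. Apply the universal coefficient theorem \cite{RS}.
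\end{proof}

\subsection{The regular representation}
\begin{theorem}\label{kernel}
For $GL(n,F)$ the map $\lambda_{*}$ is split surjective. Its kernel in degree $j$ is free abelian, with a basis indexed by the non-tempered critical types with $\deg m=n$ and $|m|\equiv j\bmod 2$.
\end{theorem}
\begin{proof}
The reduced algebra is Morita equivalent to the algebra of $C_{0}$-functions on the tempered dual $\coprod_{N}\prod_{\delta}\Sym^{N(\delta)}(i\R)$, see \cite{PP,MP,CCH}. For $r\geq2$ the space $\Sym^{r}\R$ is a closed half-space and has zero $K$-theory. The remaining components are the cells $X_{m}$ of the tempered critical types.

For such $m$, the family $\Phi_{m}$ is a product of families $e_{u}$. It factors through the reduced algebra and parametrizes $X_{m}$ homeomorphically. So $\lambda_{*}$ is identified with the map
\[(\xi_{m})_{m}:K_{*}(A)\to\bigoplus_{m}\Z,\]
where $m$ runs over the tempered critical types. These have $c(m)=1$. By theorem \ref{main}, the restriction of this map to the span of the tempered $x_{m}$ is triangular with diagonal entries $\pm1$, and hence bijective. The kernel is therefore isomorphic to the quotient of $K_{*}(A)$ by that span.
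\end{proof}

\subsection{Special linear groups}
Twisting by $\delta_{1}\circ\det$ gives an action of $\Z$ on the types for $F=\C$. It replaces each $\delta_{k}$ by $\delta_{k+1}$, and preserves the critical and the tempered types.

\begin{corollary}\label{SL}
The group $K_{j}(C^{*}(SL(n,\C)))$ is free abelian, with a basis indexed by the $\Z$-orbits of critical types with $\deg m=n$ and $|m|\equiv j+1\bmod2$. The kernel of $\lambda_{*}$ has a basis indexed by the non-tempered orbits.
\end{corollary}
\begin{proof}
Let $G^{1}=\ker\nu=SL(n,\C)\cdot U(1)$. Then $A=C_{0}(\R)\otimes C^{*}(G^{1})$. The algebra $C^{*}(G^{1})$ is a direct sum over the characters $\omega\in\Z$ of the central circle, and the summands with $0\leq\omega<n$ together form $C^{*}(SL(n,\C))$. The same holds for the reduced algebras.

The block of $m$ belongs to the summand $\omega(m)=\sum a\,k\,m(\delta_{k},a)$, and $x_{m}$ can be chosen in that summand. Twisting adds $n$ to $\omega(m)$, so each orbit has exactly one member with $0\leq\omega<n$. The factor $C_{0}(\R)$ accounts for the shift of degree.
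\end{proof}

For odd $n$, the group $SL(n,\R)$ is treated in the same way, by keeping the types whose central character is trivial on $-1$. The table lists $\ker\lambda_{*}$ in the first cases, with $\Z^{(\infty)}$ denoting a free abelian group of countably infinite rank.
\[
\begin{array}{c|ccccc}
 & SL(3,\C) & SL(4,\C) & SL(n,\C),\ n\geq5 & GL(3,\R) & GL(4,\R)\\ \hline
K_{0} & \Z & \Z & \Z^{(\infty)} & 0 & \Z^{6}\\
K_{1} & 0 & \Z^{(\infty)} & \Z^{(\infty)} & \Z^{2} & \Z^{2}
\end{array}
\]
For instance, the non-tempered orbits for $SL(4,\C)$ are represented by $[\delta_{0},4]$, by $2[\delta_{0},2]$, and by $[\delta_{0},3]+[\delta_{k},1]$ with $k\in\Z$. The first is the type of the trivial representation, and the second is that of Stein's complementary series. For $n\geq5$, the types $[\delta_{0},n-1]+[\delta_{k},1]$ and $[\delta_{0},n-2]+[\delta_{k},1]+[\delta_{l},1]$ with $k<l$ give infinitely many classes of each parity.

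\appendix
\section{Lifting paths of representations}

We use the path lifting theorem of Montgomery and Yang \cite[Theorem II.6.2]{Bre}: if a compact Lie group $U$ acts on a Hausdorff space $X$, then every continuous map $[0,1]\to X/U$ lifts to $X$.

\begin{proof}[Proof of proposition \ref{lift}]
Enumerate the $K$-types as $V_{1},V_{2},\dots$, and let $M_{j}$ bound the multiplicity of $V_{j}$ in the $\gamma(t)$. Put $H=\bigoplus_{j}V_{j}\otimes\C^{M_{j}}$. Let $X$ be the space of $*$-homomorphisms $\rho:A_{n}\to\K(H)$ such that $\rho(ka)=k\rho(a)$ for $k\in K$, with the topology of pointwise norm convergence. For $f\in\He$, all the operators $\rho(f)$ lie in a bounded subset of one finite dimensional space. As $\He$ is dense in $A_{n}$, the space $X$ is compact Hausdorff.

The compact group $U=\prod_{j}U(M_{j})$ of $K$-equivariant unitaries acts continuously on $X$ by conjugation. Suppose that $\rho,\rho'\in X$ have the same traces on $\He$. Their essential parts are admissible unitary representations with the same character, so they are unitarily equivalent. The equivalence commutes with $K$, and extends to an element of $U$ because the multiplicities are finite. Thus the traces define a continuous injection $X/U\to\C^{\He}$, which is an embedding by compactness.

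It follows from definition \ref{pathdef} that $\gamma$ defines a continuous map $I\to X/U$. This extends to the closure $\overline{I}$ of $I$ in $[-\infty,\infty]$, sending infinite endpoints to the zero homomorphism.

Let $X_{j}$ be the quotient of $X$ by $\prod_{l>j}U(M_{l})$. Then $X_{0}=X/U$ and $X_{j-1}=X_{j}/U(M_{j})$, and $X$ is the inverse limit of the $X_{j}$, again by compactness. Lifting successively from $X_{j-1}$ to $X_{j}$ gives a continuous map $\overline{I}\to X$. This is a $*$-homomorphism $A_{n}\to C_{0}(I)\otimes\K(H)$ with fibres $\gamma(t)$.

Finally, $G_{n}$ is the product of the positive scalars and $G^{1}=\ker\nu$, so $A_{n}=C_{0}(\R)\otimes C^{*}(G^{1})$, where evaluation at $s\in\R$ corresponds to the character $\nu^{is}$. The homomorphism just constructed factors through $C^{*}(G^{1})$. Its tensor product with the identity of $C_{0}(\R)$ is the required family.
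\end{proof}

\end{document}
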